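\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}
\title{\bf Uniqueness and locking of combustion fronts\\ in strong shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combustion fronts in a periodic shear flow of large amplitude $A$ are described by a degenerate traveling front problem. Hamel and Zlato\v s proved that this problem has a unique solution under a H\"ormander-type condition, and asked whether the same holds for every non-constant flow. We show that the speed is always unique, that the profile need not be, and we give a necessary and sufficient condition for its uniqueness. Uniqueness fails exactly when the limiting speed equals the maximum of the flow or is locked, meaning that it does not respond to small changes of the reaction rate. There are then uncountably many fronts. Both situations occur, and both are excluded by a spectral condition on one level set of the flow, whose constant is optimal. When this condition holds strictly, the limiting front is classical and, for $C^2$ reactions with $f'(1)<0$, the speed at amplitude $A$ is $\gamma^*A+\kappa A^{-1}+o(A^{-1})$.
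\end{abstract}

\section{Introduction and main results}\label{intro}

We study the limit $A\to+\infty$ of the traveling fronts of
\be\label{eqv}
v_t+A\,\alpha(y)\,v_x=\Delta v+f(v),\qquad (x,y)\in\Omega:=\R\times\T,
\ee
where $\T=\R^{N-1}/\mathbb Z^{N-1}$ and $N\ge2$. Fix $\delta\in(0,1)$. The {\it shear flow} $q=(\alpha(y),0,\dots,0)$ is given by a {\it non-constant} function $\alpha\in C^{1,\delta}(\T)$, whose mean we denote by $\bar\alpha$. The {\it reaction} $f\in C^{1,\delta}([0,1])$ has an {\it ignition temperature} $\theta\in[0,1)$, that is,
\be\label{f}
f=0\hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\hbox{ on }(\theta,1),\qquad f\hbox{ is non-increasing near }1.
\ee

A {\it traveling front} is a solution $v=u(x-ct,y)$ with $0<u<1$, $u(-\infty,\cdot)=1$ and $u(+\infty,\cdot)=0$. The following facts are classical \cite{bh,bll,bn,xin}. If $\theta>0$, there is a front for exactly one speed $c=c^*(Aq,f)$; it is unique up to shifts in $x$, and $u_x<0$. If $\theta=0$, there are fronts with $u_x<0$ for all speeds $c\ge c^*(Aq,f)$, and no slower fronts. In that case
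\be\label{cutoff}
c^*(Aq,f)=\lim_{\theta'\to0}c^*(Aq,f_{\theta'}),\qquad f_{\theta'}(u):=f(u)\chi(u/\theta'),
\ee
where $\chi$ is smooth and non-decreasing, vanishes exactly on $(-\infty,1]$, and equals $1$ on $[2,\infty)$.

The speed $c^*(Aq,f)-A\bar\alpha$ is of order $A$ for large $A$ \cite{kr}. For KPP reactions, $c^*(Aq,f)/A$ was shown to converge in \cite{b}; see \cite{z} for general periodic flows. Hamel and Zlato\v s \cite{hz} proved that it converges to a limit $\gamma^*(q,f)$ for all the above $f$ (with $f\in C^{1,1}$ if $\theta=0$). They also showed that the rescaled profiles $U_A(x,y)=u(Ax,y)$ lead to the problem
\be\label{eqU}
\left\{\begin{array}{l}
\Delta_yU+(\gamma-\alpha(y))\,U_x+f(U)=0\ \hbox{ in }\mathcal D'(\Omega),\qquad 0\le U\le1,\\[3pt]
U(-\infty,\cdot)=1,\quad U(+\infty,\cdot)=0\ \hbox{ uniformly in }\T.
\end{array}\right.
\ee
We call its solutions {\it degenerate fronts} with speed $\gamma$. They are not required to be continuous or monotone. (In this paper {\it monotone} means non-increasing in $x$.) Under the H\"ormander-type condition
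\be\label{horm}
\alpha\in C^\infty(\T),\qquad\sum_{1\le|j|\le r}|D^j\alpha|>0\ \hbox{ on }\T\ \hbox{ for some }r,
\ee
and for $\theta>0$, it is proved in \cite{hz} that $(\gamma,U)$ is unique up to shifts, with $U\in C^{1,\delta}$, $0<U<1$ and $U_x<0$. Whether uniqueness and these inequalities hold for all non-constant $\alpha$ is posed as an open question in \cite[Remark 1.4]{hz}. The recent bistable counterpart of this theory, due to Ding, Zhang and Zhang \cite{dzz}, also obtains uniqueness under \eqref{horm}.

Our main result settles the question. Say that the speed is {\it locked} if the function $M\mapsto\gamma^*(q,Mf)$, which is non-decreasing, is constant in a neighborhood of $M=1$. Set $\Lambda=\max f'-\min f'$.

\begin{theo}\label{th1}
Let $0<\theta<1$. There is $\gamma^*=\gamma^*(q,f)\in(\bar\alpha,\max\alpha]$ such that
\be\label{rate}
|c^*(Aq,f)-\gamma^*A|\le2\sqrt\Lambda\qquad\hbox{for all }A>0.
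\ee
Problem \eqref{eqU} has a solution if and only if $\gamma=\gamma^*$, and it then has a monotone one. Moreover, the following alternative holds.
\begin{itemize}
\item[(i)] If $\gamma^*<\max\alpha$ and the speed is not locked, the degenerate front $U$ is unique up to shifts. On each compact set, $U$, $1-U$ and the measure $-U_x$ are bounded below by a positive constant. The whole family $U_A$, normalized by $\int_{(0,1)\times\T}U_A=\theta/2$, converges in $L^1_{\rm loc}(\Omega)$ to a shift of $U$.
\item[(ii)] If $\gamma^*=\max\alpha$ or the speed is locked, there are uncountably many non-monotone degenerate fronts, no two of which are shifts of each other.
\end{itemize}
\end{theo}

We next relate this alternative to the flow. For $\gamma\in\R$ let
\[
H_\gamma=\{w\in H^1(\T):(\gamma-\alpha)w=0\hbox{ a.e.}\},\qquad
\lambda(\gamma)=\inf_{w\in H_\gamma\setminus\{0\}}\frac{\|\nabla w\|_{L^2}^2}{\|w\|_{L^2}^2}\in(0,+\infty].
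\]
Thus $\lambda(\gamma)$ is the first Dirichlet eigenvalue of the plateau $\{\alpha=\gamma\}$. The steady flames on this plateau are the solutions of
\be\label{plateau}
w\in H_\gamma\setminus\{0\},\quad0\le w\le1,\qquad\int_\T\nabla w\cdot\nabla\phi=\int_\T f(w)\phi\quad\hbox{for all }\phi\in H_\gamma.
\ee

\begin{theo}\label{th2}
Let $0<\theta<1$.
\begin{itemize}
\item[(a)] If $\max f'\le\lambda(\gamma^*)$, then case (i) of Theorem \ref{th1} holds.
\item[(b)] We have $\gamma^*=\max\alpha$ if and only if \eqref{plateau} has a solution for $\gamma=\max\alpha$. All degenerate fronts then vanish for large $x$. For each real $m>\lambda(\max\alpha)$, this happens for some smooth ignition reaction with $\max f'=m$. If $N\ge3$, it happens for each $f$ and some smooth $\alpha$.
\item[(c)] For each $f$ there are $M>0$ and a smooth $\alpha$ such that the speed for the reaction $Mf$ is locked at a value less than $\max\alpha$.
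\item[(d)] For each $f$ there are $M>0$ and a smooth $\alpha$ such that the reaction $Mf$ has a continuum of monotone degenerate fronts, no two of which are shifts of each other.
\end{itemize}
\end{theo}

\begin{rem}{\rm
If the level sets of $\alpha$ have measure zero, then $\lambda\equiv+\infty$ and uniqueness holds for every $f$. This covers \eqref{horm}, since all derivatives of a smooth function vanish a.e.\ on each of its level sets. If $N=2$, it suffices that $\alpha$ be constant on no interval. For $N=2$ one always has $\lambda(\gamma)>\pi^2$, so uniqueness holds for {\it all} non-constant flows when $\max f'\le\pi^2$. By (b), the constant $\pi^2$ cannot be increased.}
\end{rem}

When the inequality in (a) is strict, the regularity obtained in \cite{hz} from hypoellipticity persists, and \eqref{rate} can be sharpened.

\begin{theo}\label{th3}
Let $0<\theta<1$ and $\max f'<\lambda(\gamma^*)$. Then the degenerate front $U$ is a classical solution of class $C^{1,\delta}(\Omega)$, with $0<U<1$ and $U_x<0$. If $f\in C^{1,1}$, then $c^*(Aq,f)=\gamma^*A+O(A^{-1})$. If $f\in C^2$ and $f'(1)<0$, then
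\be\label{expansion}
c^*(Aq,f)=\gamma^*A+\kappa A^{-1}+o(A^{-1})\qquad\hbox{as }A\to+\infty,
\ee
where $\kappa$ is the only real number for which the equation
\be\label{corr}
\Delta_yZ+(\gamma^*-\alpha(y))Z_x+f'(U)Z+U_{xx}+\kappa U_x=0
\ee
has a bounded solution decaying exponentially as $|x|\to\infty$.
\end{theo}

For zero ignition temperature, we identify $\gamma^*$ as the minimal speed of \eqref{eqU} without the assumptions \eqref{horm} and $f\in C^{1,1}$ used in \cite{hz}.

\begin{theo}\label{th4}
Let $\theta=0$. Then $\gamma^*=\lim_{\theta'\to0}\gamma^*(q,f_{\theta'})$ exists and satisfies \eqref{rate}. Problem \eqref{eqU} has a solution if and only if $\gamma\ge\gamma^*$, and it then has a monotone one.
\end{theo}

\begin{rem}\label{remgrad}{\rm
In the arXiv version of \cite{hz}, the limiting profiles are stated to satisfy $\nabla_yU\in L^\infty$ for all $\alpha$. This can fail for $N=3$; see the end of Section \ref{sec5}. We therefore include a proof of existence, which follows the compactness argument of \cite{hz} but avoids this bound.}
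\end{rem}

Plateaus and the problem \eqref{plateau} are known to govern quenching by shear flows \cite{ckr,kz}. Case (ii) resembles the pinning of discontinuous waves in the convolution model of \cite{bfrw}, and our proof makes the resemblance precise. The resolvent of the degenerate operator is the sum of a part acting only in $y$, on the plateau, and of an integral operator. The second part replaces hypoellipticity, while the first allows jumps in $x$ to be rearranged. We do not determine the sign of $\kappa$, nor which fronts are selected by the limit $A\to+\infty$ in case (ii).

\section{Existence and speeds of degenerate fronts for $\theta\in[0,1)$}\label{sec2}

Inequalities between bounded functions are understood a.e., and differential inequalities in $\mathcal D'(\Omega)$. Limits as $x\to\pm\infty$ are uniform in $y$, up to null sets. We write $u^h=u(\cdot-h,\cdot)$ and $\Omega_\ell=[-\ell,\ell]\times\T$.

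Extend $f$ by $0$ on $(-\infty,0)$ and by $f'(1)(u-1)$ on $(1,\infty)$. Fix $\rho\in(0,1-\theta)$ such that $f$ is non-increasing on $[1-\rho,\infty)$. Fix any $K\ge2\|f'\|_\infty+2$ and set
\[
F(u)=Ku+f(u),\qquad\hbox{so that}\quad2\le F'\le2K.
\]
For $\eps\ge0$ and $\gamma\in\R$ let
\[
L=L_{\eps,\gamma}=\Delta_y+\eps\partial_x^2+\beta(y)\partial_x,\qquad\beta=\gamma-\alpha\not\equiv0.
\]
A rescaled front $U_A$ with speed $c$ solves $L_{\eps,\gamma}U_A+f(U_A)=0$ with $\eps=A^{-2}$ and $\gamma=c/A$. We put $\gamma_A=c^*(Aq,f)/A$.

\subsection{Comparison principles}

With independent Brownian motions $B$ and $B'$, define
\[
Y_t=y+\sqrt2B_t,\qquad X_t=x+\int_0^t\beta(Y_s)\,ds+\sqrt{2\eps}B'_t,\qquad S_tg(x,y)=\E\,g(X_t,Y_t).
\]
The operators $S_t$ commute with shifts in $x$ and preserve Lebesgue measure, so they are positive contractions of every $L^p(\Omega)$. By time reversal, their adjoints are obtained by changing $\beta$ to $-\beta$. For $k>0$ let $R_k=\int_0^\infty e^{-kt}S_t\,dt$.

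\begin{lem}\label{lemdyn}
If $k\in\R$, $u,g\in L^\infty(\Omega)$ and $(k-L)u\le g$, then for all $t>0$
\be\label{dyn}
u\le e^{-kt}S_tu+\int_0^te^{-ks}S_sg\,ds.
\ee
If $k>0$, then $u\le R_kg$, and $R_kg$ is the only bounded solution of $(k-L)u=g$.
\end{lem}

\begin{proof}
Mollify at scale $r$ in $x$ and $r^2$ in $y$. The commutator with $\beta\partial_x$ is $O(r)$ uniformly. Apply It\^o's formula and let $r\to0$ along a sequence for which the mollifications converge a.e. This gives \eqref{dyn}, and $u\le R_kg$ follows as $t\to\infty$. Finally, It\^o's formula gives $R_k^*(k-L^*)\phi=\phi$ for test functions $\phi$, so $(k-L)R_kg=g$.
\end{proof}

\begin{lem}\label{lemmax}
Let $w,g\in L^\infty(\Omega)$ satisfy $Lw\ge g$, $g\ge0$ on $\{w>0\}$, and $\limsup_{|x|\to\infty}w\le0$. Then $w\le0$.
\end{lem}

\begin{proof}
Suppose $m=\esssup w>0$, and put $z=m-w\ge0$. Then $Lz\le-g\le kz$ with $k=\|g\|_\infty/m$, so $z\ge e^{-kt}S_tz$. Also $z\ge m/2$ outside some $\Omega_\ell$. Take a ball on which $|\beta|$ is bounded away from $0$. With probability bounded below independently of $y$, the path $Y$ stays in this ball during $[1,t]$ and $|B'_t|\le1$. For a fixed large $t$, this forces $|X_t-x|>2\ell$. Hence $z$ is bounded below by a positive constant in $\Omega$, contrary to the definition of $m$.
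\end{proof}

In particular, if $u,v$ are bounded, $Lu+f(u)\ge0\ge Lv+f(v)$ and $\limsup_{|x|\to\infty}(u-v)\le0$, then
\be\label{tails}
\{u>v\}\subset\{u\le\theta\}\cup\{v\ge1-\rho\}\quad\Longrightarrow\quad u\le v.
\ee

\begin{lem}\label{lemcomp}
Let $\theta>0$ and $\eps\ge0$. Let $u,v$ be bounded, with
\[
L_{\eps,\gamma_1}u+f(u)\ge0\ge L_{\eps,\gamma_2}v+f(v),\qquad\esssup u>\limsup_{x\to+\infty}v.
\]
Then $\gamma_1\le\gamma_2$ in each of the following cases:
\begin{itemize}
\item[(a)] some shift of $u$ lies below $v$;
\item[(b)] one of $u,v$ is monotone, $v(-\infty,\cdot)=1$, $v(+\infty,\cdot)=0$, $\limsup_{x\to-\infty}u\le1$ and $\limsup_{x\to+\infty}u\le0$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $c=\gamma_1-\gamma_2>0$. In case (a), assume $u\le v$ and let $S_t$ be the semigroup of $L_{\eps,\gamma_2}$. That of $L_{\eps,\gamma_1}$ is $g\mapsto(S_tg)^{-ct}$. Hence \eqref{dyn} gives
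\[
u^{ct}\le e^{-Kt}S_tu+\int_0^te^{-Ks}S_sF(u^{c(t-s)})\,ds,\qquad v\ge e^{-Kt}S_tv+\int_0^te^{-Ks}S_sF(v)\,ds.
\]
So $m(t)=\|(u^{ct}-v)^+\|_\infty$ satisfies $m(t)\le2K\int_0^tm$, and vanishes. Letting $t\to\infty$ in $u\le v^{-ct}$ gives a contradiction.

In case (b), if $u$ is monotone, it is also a subsolution for the speed $\gamma_2$. If $v$ is monotone, it is also a supersolution for the speed $\gamma_1$. Choose $\ell$ with $v\ge1-\rho$ for $x\le-\ell$, and shift $u$ so that $u\le\theta$ for $x\ge-\ell$. Then \eqref{tails} reduces (b) to (a).
\end{proof}

\subsection{Convergence of the speeds}

\begin{lem}\label{lemrate}
For $\theta\in[0,1)$ and $A,A'>0$ we have $|\gamma_A-\gamma_{A'}|\le2\sqrt{\Lambda\,|A^{-2}-A'^{-2}|}$.
\end{lem}

\begin{proof}
Let $\eps=A^{-2}\ne\eps'=A'^{-2}$, and let $U=U_A$ be a decreasing rescaled front with speed $\gamma_A$. For $\sigma>0$ let $P(s)=(1+e^{-s/\sigma})^{-1}$, so that $P(1-P)=\sigma P'$ and $|P''|\le P'/\sigma$. The convolution in $x$, $W=P'*U$, is decreasing and satisfies $|W_{xx}|\le|W_x|/\sigma$. If $\xi,\xi'$ are independent with density $P'$, then
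\[
\E|U(x-\xi,y)-U(x-\xi',y)|=2\int_\R P(s)(1-P(s))\,|U_x(x-s,y)|\,ds=2\sigma|W_x(x,y)|.
\]
After subtracting a linear function, $f$ has Lipschitz constant $\Lambda/2$. Therefore
\[
|f(W)-P'*f(U)|\le\tfrac\Lambda2\,\E|U(x-\xi,y)-W(x,y)|\le\Lambda\sigma|W_x|.
\]
It follows that $L_{\eps',\gamma_A+k}W+f(W)\le0$ for $k=\Lambda\sigma+|\eps-\eps'|/\sigma$. If $\theta>0$, Lemma \ref{lemcomp} gives $\gamma_{A'}\le\gamma_A+k$. If $\theta=0$, the same follows by applying the lemma to $f_{\theta'}\le f$ and using \eqref{cutoff}. Now optimize in $\sigma$ and exchange $A$ and $A'$.
\end{proof}

Thus $\gamma^*=\lim_{A\to\infty}\gamma_A$ exists and \eqref{rate} holds. The derivatives $f'_{\theta'}$ are bounded uniformly in $\theta'$. So for $\theta=0$, \eqref{rate} and \eqref{cutoff} give $\gamma^*(q,f_{\theta'})\to\gamma^*(q,f)$.

\subsection{Existence of solutions of (\ref{eqU})}

Every degenerate front satisfies
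\be\label{flux}
\int_\T\beta\,U(x,y)\,dy=\int_{(x,\infty)\times\T}f(U),\qquad\int_\Omega f(U)=\gamma-\bar\alpha,\qquad\int_\Omega|\nabla_yU|^2\le\frac{\gamma-\bar\alpha}2.
\ee
The first two relations follow by integrating the equation. For the third, mollify the equation in $x$ and multiply by the mollified solution. The same relations hold for $U_A$, with $\eps\int_\T U_{A,x}\,dy$ added to the left side of the first.

\begin{pro}\label{proex}
If $\theta>0$, then $\gamma^*>\bar\alpha$. With the normalization $\int_{(0,1)\times\T}U_A=\theta/2$, every sequence $A_n\to\infty$ has a subsequence along which $U_{A_n}$ converges in $L^1_{\rm loc}$ to a monotone degenerate front with speed $\gamma^*$. If $\theta=0$, there is a monotone degenerate front for each $\gamma\ge\gamma^*$.
\end{pro}

\begin{proof}
{\it Step 1: compactness.} Let $U_n$ be decreasing rescaled fronts with $\eps_n=A_n^{-2}\to0$ and speeds $\gamma_n\to\gamma$. Normalize them by $\int_{(0,1)\times\T}U_n=m\in(0,1)$. By \eqref{flux} and $\|U_{n,x}\|_{L^1}=1$, a subsequence converges in $L^1_{\rm loc}$ and a.e.\ to a monotone solution $U$ of $L_{0,\gamma}U+f(U)=0$. Since $\nabla_yU\in L^2$ and $f(U)\in L^1$, the limits of $U(x,\cdot)$ in $L^1(\T)$ as $x\to\pm\infty$ are constants $s_+\le m\le s_-$, and $f(s_\pm)=0$.

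For $s=s_\pm$, Kato's inequality gives $L_{\eps_n,\gamma_n}|U_n-s|\ge-K|U_n-s|$. Hence $|U_n-s|\le e^KS_1|U_n-s|$ by \eqref{dyn}. With $r=1+\sup_n\|\gamma_n-\alpha\|_\infty$ we have $\P(|X_1-x|>r)\le2\eps_n$. Since $U_n$ is monotone and $Y_1$ has a bounded density,
\be\label{unif}
\|U_n(x,\cdot)-s\|_{\infty}\le C\sum_\pm\|U_n(x\pm r,\cdot)-s\|_{L^1(\T)}+C\eps_n.
\ee
Letting $n\to\infty$ shows that the limits $s_\pm$ of $U$ are uniform.

{\it Step 2: the limits.} If $\theta=0$, take $\gamma_n=\max(\gamma,\gamma_{A_n})$. Then $s_-=1$ and $s_+=0$, as required.

Let $\theta>0$, so that $\gamma=\gamma^*$, and $\gamma^*\ge\bar\alpha$ by \eqref{flux}. If $\gamma^*=\bar\alpha$, then \eqref{flux} gives $\nabla_yU=0$ and $f(U)=0$. Hence $\beta U_x=0$ and $U\equiv m$, which is impossible when $m\in(\theta,1)$. So $\gamma^*>\bar\alpha$.

Now take $m=\theta/2$. By \eqref{unif} with $s=s_+$, there is $x_0$ such that $U_n\le\theta$ for $x\ge x_0$ and large $n$. Passing to the limit in the first relation in \eqref{flux}, we get $\int_\T\beta U\,dy=0$ for $x>x_0$. Thus $s_+=0$. If $s_-\le\theta$, then $f(U)=0$, so $\int_\T\beta U\,dy$ is constant and $s_-=0<m$. This contradiction shows that $s_-=1$.
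\end{proof}

Let $\theta>0$. Comparing an arbitrary degenerate front with the monotone one in both directions, by Lemma \ref{lemcomp}(b), shows that its speed is $\gamma^*$. The same lemma shows that $\gamma^*$ is non-decreasing in $f$. Applied with $v=\one_{\{x<0\}}$, it gives $\gamma^*\le\max\alpha$. This proves Theorem \ref{th1} except for the alternative.

If $\theta=0$, a degenerate front is a supersolution for every $f_{\theta'}$, so its speed is at least $\lim_{\theta'\to0}\gamma^*(q,f_{\theta'})=\gamma^*$. This completes the proof of Theorem \ref{th4}.

\section{The resolvent of the degenerate operator}\label{sec3}

From now on $\theta>0$, $L=L_{0,\gamma}$ and $R=R_K$. Let $\Gamma=(K-\Delta_y)^{-1}$ on $\T$. For bounded $m$ we have
\be\label{Gamma}
|g(x,y)|\le m(y)\quad\Longrightarrow\quad|Rg|\le\Gamma m\le C\|m\|_{L^N(\T)}.
\ee
Interpolating $L^N$ between $L^1$ and $L^\infty$, we also get, for constants $\eta\ge0$,
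\be\label{boot}
0\le m\le C(\Gamma m+\eta)\quad\Longrightarrow\quad\|m\|_\infty\le C'(\|m\|_{L^1}+\eta).
\ee
Let $\tau=\inf\{t\ge0:\beta(Y_t)\ne0\}$. As $X_t=x$ for $t\le\tau$, we have $R=R_0+R_1$, where
\[
R_0g(x,y)=\E\int_0^\tau e^{-Kt}g(x,Y_t)\,dt,\qquad R_1g(x,y)=\E\int_\tau^\infty e^{-Kt}g(X_t,Y_t)\,dt.
\]
(From here on, the subscripts $0$ and $1$ refer to this splitting.) Both operators are positive and commute with shifts. The operator $R_0$ acts in $y$ only, and $R_0(|\beta|g)=0$.

\begin{lem}\label{lemsplit}
(a) For $g\in L^\infty(\T)$, $R_0g$ is the unique $w\in H_\gamma$ such that $\int\nabla w\cdot\nabla\phi+K\int w\phi=\int g\phi$ for all $\phi\in H_\gamma$. In particular $\|R_0g\|_{L^2}\le(K+\lambda(\gamma))^{-1}\|g\|_{L^2}$. Moreover, $\sup KR_01<1$.

(b) There are functions $\omega_h:\T\to[0,2/K]$, decreasing pointwise to $0$ as $h\downarrow0$, such that
\be\label{omega}
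|R_1g(x,y)-R_1g(x',y)|\le\omega_h(y)\|g\|_\infty\qquad\hbox{for }|x-x'|\le h\hbox{ and }g\in L^\infty(\Omega).
\ee
\end{lem}

\begin{proof}
(a) By the Feynman--Kac formula, $w_n=(K-\Delta_y+n|\beta|)^{-1}g$ converges pointwise to $R_0g$. The quantities $\|w_n\|_{H^1}$ and $n\int|\beta|w_n^2$ are bounded, so the limit lies in $H_\gamma$. Testing with $\phi\in H_\gamma$ gives its equation. Also $KR_01=1-\E e^{-K\tau}\le1-e^{-K}\P(\beta(Y_1)\ne0)$, and this probability is bounded below independently of $y$.

(b) For $g\in C_c^\infty(\Omega)$, the function $u=Rg$ is smooth in $x$, so it is a classical solution of $(K-L)u=g$. It satisfies $\|u\|_{L^p}\le\|g\|_{L^p}/K$. Near a point where $\beta(y)\ne0$, the equation is uniformly parabolic, with $\pm x$ as time. Interior $L^p$ estimates \cite{lie} then give $|Rg(x,y)|\le C(y)\|g\|_{L^p}$ for a large finite $p$. So the measure $g\mapsto Rg(x,y)$ is absolutely continuous whenever $\beta(y)\ne0$.

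Now let $(x,y)$ be arbitrary and let $G\subset\Omega$ be a Borel null set. By the Markov property, almost surely $\int_s^\infty\one_G(X_t,Y_t)\,dt=0$ for all rational $s$ with $\beta(Y_s)\ne0$. The infimum of these $s$ is $\tau$, so $R_1\one_G(x,y)=0$. Hence
\[
R_1g(x,y)=\int_\Omega k_y(x'-x,y')\,g(x',y')\,dx'dy'\qquad\hbox{with }\|k_y\|_{L^1}\le1/K.
\]
It remains to take $\omega_h(y)=\sup_{|s|\le h}\|k_y^s-k_y\|_{L^1(\Omega)}$.
\end{proof}

By dominated convergence and \eqref{Gamma}, $\|\omega_h\|_{L^2}\to0$ and $\|\Gamma\omega_h\|_\infty\to0$ as $h\to0$.

\begin{lem}\label{lemmin}
If $\beta$ changes sign, then for each $\ell>0$ there is $c_\ell>0$ such that $Rg\ge c_\ell\int_{\Omega_\ell}g$ on $\Omega_\ell$, for all bounded $g\ge0$.
\end{lem}

\begin{proof}
This is an inequality between measures, so we may assume $g\in C_c^\infty$. Let $u=Rg$, let $D$ be a closed ball on which $\beta>0$, and let $D'$ be a smaller concentric ball. In $\R\times D$, $u$ is a non-negative supersolution of a uniformly parabolic equation with time $-x$. The Dirichlet Green function of that equation is continuous and positive, so
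\[
\inf_{(0,1)\times D'}u\ge c\int_{(2,3)\times D'}u.
\]
Let $\phi_1,\phi_2$ be continuous, non-zero, $[0,1]$-valued, and supported in these two sets respectively. Since $(K+1-L)u\ge u$,
\[
u\ge R_{K+1}u\ge c\,(R_{K+1}\phi_1)\int_\Omega\phi_2u=c\,(R_{K+1}\phi_1)\int_\Omega g\,R^*\phi_2.
\]
The functions $R_{K+1}\phi_1$ and $R^*\phi_2$ are continuous, and it remains to see that they are positive. By waiting in $\{\beta>0\}$ or in $\{\beta<0\}$, a continuous path in $\T$ can steer $(X,Y)$ from any point into any open set. Wiener measure has full support, so $(X,Y)$ reaches that set with positive probability. The same holds with $-\beta$ in place of $\beta$.
\end{proof}

The next estimate takes the place of hypoellipticity.

\begin{lem}\label{lemreg}
Assume $\max f'<\lambda(\gamma)$, and let $b=K+\max f'$ and $a\ge0$. There are a mollifier $\zeta\in C_c^\infty(\R)$ and a constant $C$ with the following property. If $G$ is bounded, $z=RG$, and $|G|\le(b+a|\beta|)|z|+\eta$ for a constant $\eta\ge0$, then
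\[
\|z\|_\infty\le C\big(\eta+\|\zeta*G\|_\infty\big).
\]
Consequently, every degenerate front with speed $\gamma$ is Lipschitz in $x$.
\end{lem}

\begin{proof}
Let $m(y)=\esssup_x|z(x,y)|$. By \eqref{Gamma} and \eqref{boot}, $\|m\|_\infty\le C(\|m\|_{L^2}+\eta)$. Take $\zeta$ supported in $[-h,h]$. By \eqref{omega}, $|R_1G-R_1(\zeta*G)|\le\omega_h\|G\|_\infty$. Since $R_0(|\beta|m)=0$, we obtain
\[
m\le bR_0m+C\omega_h\|m\|_\infty+C(\eta+\|\zeta*G\|_\infty),
\]
with $C$ independent of $h$. Take $L^2$ norms and use $b<K+\lambda(\gamma)$. This gives
\[
\|m\|_\infty\le C\|\omega_h\|_{L^2}\|m\|_\infty+C(\eta+\|\zeta*G\|_\infty),
\]
and the estimate follows for small $h$. For the last claim take $z=U^s-U$ and $G=F(U^s)-F(U)$. Then $|G|\le b|z|$ and $\|\zeta*G\|_\infty\le K\|\zeta'\|_{L^1}|s|$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

It remains to prove the alternative. Let $\gamma=\gamma^*$. Let $\cF$ be the set of measurable $u:\Omega\to[0,1]$ with $u(-\infty,\cdot)=1$ and $u(+\infty,\cdot)=0$, and define
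\[
\cT u=RF(u),\qquad\hbox{so that}\quad L(\cT u)+f(\cT u)=F(\cT u)-F(u).
\]
The map $\cT$ preserves order and commutes with shifts. It maps $\cF$ to itself, because $|X_t-x|\le\|\beta\|_\infty t$. Its fixed points in $\cF$ are the degenerate fronts. If $u,v\in\cF$, then
\be\label{sandwich}
u\le v,\quad u\le\cT u,\quad\cT v\le v\quad\Longrightarrow\quad\cT^nu\hbox{ increases to a front between $u$ and $v$.}
\ee
This front is monotone if $u$ is.

Write $u\ll v$ if $v-u$ is bounded below by a positive constant on each compact set. When $\gamma^*<\max\alpha$, the function $\beta$ changes sign, and Lemma \ref{lemmin} gives
\be\label{strong}
u\le v,\quad u\not\equiv v\quad\Longrightarrow\quad\cT u\ll\cT v.
\ee

\subsection{Uniqueness when $\gamma^*<\max\alpha$ and the speed is not locked}

Assume $\gamma^*<\max\alpha$, and suppose that $U$ and $U'$ are degenerate fronts which are not shifts of each other. We show that the speed is locked.

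The sets $\{h:U^h\le U'\}$ and $\{h:U^h\ge U'\}$ are closed and disjoint, and neither equals $\R$. So they do not cover $\R$, and after a shift $U$ and $U'$ are not ordered. The function $u_0=\max(U,U')$ satisfies $u_0\le\cT u_0$. Equality would give both $U\ll u_0$ and $U'\ll u_0$ by \eqref{strong}, which is absurd. Hence $u=\cT^2u_0\gg\cT u_0$, and so $Lu+f(u)\gg0$. In the same way, $v=\cT^2\min(U,U')$ satisfies $Lv+f(v)\ll0$.

Choose $\ell$ so that $u,v\le\theta/2$ for $x\ge\ell$ and $u,v\ge1-\rho/2$ for $x\le-\ell$. For $0<s<\min(\theta,\rho)/2$, we have $f(u-s)\ge f(u)$ and $f(v+s)\le f(v)$ outside $\Omega_\ell$. Therefore, if $s$ is small,
\[
Lu+f(u-s)\gg0\gg Lv+f(v+s).
\]
The left side has $\liminf$ at least $f(1-s)>0$ as $x\to-\infty$, and $f(u-s)=0$ for $x\ge\ell$. Also $f(v+s)\le0$ for large $|x|$. So for small $\eta>0$, $u-s$ is a subsolution for the reaction $(1-\eta)f$, and $v+s$ is a supersolution for $(1+\eta)f$. In view of their limits, a shift of $u-s$ lies below a degenerate front for $(1-\eta)f$, and a shift of $v+s$ lies above one for $(1+\eta)f$. Lemma \ref{lemcomp}(a) yields
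\[
\gamma^*(q,(1+\eta)f)\le\gamma^*\le\gamma^*(q,(1-\eta)f).
\]
Thus the speed is locked, and uniqueness in (i) is proved.

The unique front is monotone by Proposition \ref{proex}, and $0\ll U\ll1$ by \eqref{strong}. For large $\ell$ and $0<h\le1$, Lemma \ref{lemmin} gives
\[
U^h-U\ge R(U^h-U)\ge c_\ell\int_{\Omega_\ell}(U^h-U)\ge c_\ell h/2\qquad\hbox{on }\Omega_\ell.
\]
So $-U_x\ge c_\ell/2$ there. The normalization in (i) therefore fixes the shift, and Proposition \ref{proex} gives the convergence of the whole family.

\subsection{Non-uniqueness when $\gamma^*<\max\alpha$ and the speed is locked}\label{sec42}

Both cases of (ii) will be reduced to the following lemma.

\begin{lem}\label{lemcount}
Let $J\subset\R$ be bounded, with $|J|>0$. Suppose that each measurable $E\subset J$ is associated with a degenerate front $U_E$, and that for some $c>0$
\be\label{sep}
\|U_E-U_{E'}\|_{L^1(J\times\T)}\ge c\,|E\triangle E'|\qquad\hbox{for all }E,E'.
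\ee
Then the conclusion of Theorem \ref{th1}(ii) holds.
\end{lem}

\begin{proof}
With the distance $|E\triangle E'|$, the measurable subsets of $J$ form a complete metric space in which no ball is totally bounded. By \eqref{sep}, the sets $E$ for which $U_E$ lies in a given precompact subset of $L^1(J\times\T)$ form a totally bounded, hence nowhere dense, family. The shifts of one front form a precompact set. So do the monotone fronts, which are locally bounded in $BV$ by \eqref{flux}. By Baire's theorem, the $U_E$ are not covered by the monotone fronts together with the shifts of countably many others.
\end{proof}

Assume now that $\gamma^*<\max\alpha$, and that the reactions $(1\pm\eta)f$ have monotone degenerate fronts $U^\pm$ with the same speed $\gamma^*$.

{\it Step 1: critical position.} By \eqref{flux}, $f(U^\pm)\not\equiv0$. Hence $u=\cT U^-\gg U^-$ and $v=\cT U^+\ll U^+$. So $u$ is a monotone subsolution, $v$ is a monotone supersolution, and $u\ll\cT u$, $\cT v\ll v$. By \eqref{tails}, $u^h\le v$ for very negative $h$. This fails for large $h$, so after shifting $u$ we have
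\[
u\le v,\qquad u^h\not\le v\quad\hbox{for all }h>0.
\]

Choose $\ell$ so that $u^1\le\theta$ for $x\ge\ell$ and $v\ge1-\rho$ for $x\le-\ell$. Let $c_0>0$ be a lower bound for $v-\cT v$ on $\Omega_\ell$. Choose a compact interval $I$ so large that $2KR\one_{\{x\notin I\}}\le c_0/2$ on $\Omega_\ell$. For $0<h\le1$, put $d_h(y)=\esssup_{x\in I}(u^h-v)^+(x,y)$. On $\Omega_\ell$ we have
\[
u^h-v\le\cT u^h-\cT v-c_0\le2KR(u^h-v)^+-c_0\le2K\Gamma d_h-c_0/2.
\]
If $u^h\le v$ held on $\Omega_\ell$, it would hold everywhere by \eqref{tails}. Therefore
\be\label{gap}
\|\Gamma d_h\|_\infty\ge c_0/(4K)\qquad\hbox{for all }0<h\le1.
\ee
Since $\|\Gamma\omega_h\|_\infty\to0$, the inequality $d_h\le2K\omega_h$ fails for each small $h$. For such $h$ there are $c>0$ and $J\subset I$, with $|J|>0$, such that
\be\label{gap2}
\int_\T(u^h-v-2K\omega_h)^+(x,y)\,dy\ge c\qquad\hbox{for }x\in J.
\ee

{\it Step 2: rearranging the jump.} For a measurable $E\subset I$ define
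\[
u_E=\begin{cases}u^h&\hbox{if }x\in E,\\ u&\hbox{otherwise,}\end{cases}
\qquad\qquad
v_E=\begin{cases}v&\hbox{if }x\in I\setminus E,\\ v^h&\hbox{otherwise.}\end{cases}
\]
Then $u\le u_E\le v_E\le v^h$. Since $R_0$ acts in $y$ only, \eqref{omega} gives
\be\label{slices}
\begin{array}{ll}
\cT u_E\ge R_0F(u^h)+R_1F(u)\ge\cT u^h-K\omega_h&\hbox{for }x\in E,\\[3pt]
\cT v_E\le R_0F(v)+R_1F(v^h)\le\cT v+K\omega_h&\hbox{for }x\in I\setminus E.
\end{array}
\ee
At all other points we use $\cT u_E\ge\cT u$ and $\cT v_E\le\cT v^h$. We find that $\cT u_E-u_E$ and $v_E-\cT v_E$ are both at least $(c_1-K\omega_h)\one_{I\times\T}$, with $c_1>0$ independent of $E$ and of $h\le1$. Since $2\le F'\le2K$, it follows that
\[
G:=F(\cT u_E)-F(u_E)\ge(c_1-2K^2\omega_h)\one_{I\times\T}.
\]
By Lemma \ref{lemmin}, $RG\ge c_1R\one_{I\times\T}-2K^2\Gamma\omega_h\ge0$ on $I\times\T$, provided $h$ is small, independently of $E$. Fix such an $h$, for which \eqref{gap2} also holds.

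The function $w=-RG=\cT u_E-\cT^2u_E$ tends to $0$ at infinity, and $Lw=Kw+G\ge0$ on $\{w>0\}$. By Lemma \ref{lemmax}, $\cT u_E\le\cT^2u_E$. In the same way $\cT^2v_E\le\cT v_E$. So \eqref{sandwich} gives a front $U_E$ between $\cT u_E$ and $\cT v_E$. By \eqref{slices},
\[
U_E-U_{E'}\ge u^h-v-2K\omega_h\qquad\hbox{for }x\in E\setminus E'.
\]
Together with \eqref{gap2}, this proves \eqref{sep} for subsets of $J$, and Lemma \ref{lemcount} applies.

\subsection{Non-uniqueness when $\gamma^*=\max\alpha$}\label{sec43}

Here $\beta\ge0$, so $X_t\ge x$. If a degenerate front satisfies $U\le\theta$ for $x>a$, then \eqref{flux} gives $\beta U=0$ there. Hence $\Delta_yU=0$ for $x>a$, and so $U=0$ for $x>a$. In particular, every front vanishes for large $x$.

{\it Step 1: a flame on the plateau.} Let $U$ be a monotone front, shifted so that $0$ is the least $a$ with $U=0$ for $x>a$. Let $w=U(0^-,\cdot)$. By monotonicity, $U(x,\cdot)\le\Gamma F(U(x,\cdot))$. If $w=0$, then \eqref{Gamma} gives $U\le\theta$ on a half-cylinder $\{x>a\}$ with $a<0$, which is impossible. So $w\ne0$. Since $R_1F(U)(0,\cdot)=0$, letting $x\uparrow0$ in $U=R_0F(U)+R_1F(U)$ and using \eqref{omega} gives $w=R_0F(w)$. By Lemma \ref{lemsplit}(a), $w$ solves \eqref{plateau}.

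{\it Step 2: inserting the flame ahead of the front.} Fix $s\in(0,\theta]$ with $|\{w>2s\}|>0$, and fix $c>0$ with $KR_01\le1-c$. The set $G_h=\{y:K\omega_h(y)>cs/2\}$ has measure tending to $0$ as $h\to0$. For a measurable $E\subset(0,h)$ define
\[
u_E=\max\big(U,\one_E(x)w(y)\big),\qquad
v_E=\begin{cases}0&\hbox{if }x>h,\\ s&\hbox{if }x\in(0,h)\setminus E\hbox{ and }y\notin G_h,\\ 1&\hbox{otherwise.}\end{cases}
\]
Then $u_E\le v_E$. Also $u_E\le\cT u_E$, because $\cT(\one_Ew)\ge R_0F(\one_Ew)=\one_Ew$. Next, $\cT v_E\le1$, and $R_1F(v_E)=\cT v_E=0$ for $x>h$. At the points where $v_E=s$, we use $F(s)=Ks$ and \eqref{omega} to get
\[
\cT v_E\le(1-c)s+KR_0\one_{G_h}+K\omega_h\le(1-c/2)s+K\Gamma\one_{G_h}\le s,
\]
if $h$ is small. Thus $\cT v_E\le v_E$, and \eqref{sandwich} gives a front $U_E$ between $u_E$ and $v_E$. For $x\in E\setminus E'$ we have $U_E-U_{E'}\ge s$ on $\{w>2s\}\setminus G_h$, and this set has positive measure for small $h$. So Lemma \ref{lemcount} applies with $J=(0,h)$. Theorem \ref{th1} is proved.\hfill$\Box$

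\section{Proof of Theorem \ref{th2}}\label{sec5}

{\it Part (a).} Assume $\max f'\le\lambda(\gamma^*)$. If $\gamma^*=\max\alpha$, the function $w$ of Subsection \ref{sec43} satisfies
\[
\lambda(\gamma^*)\int w^2\le\int|\nabla w|^2=\int f(w)w<\max f'\int w^2,
\]
a contradiction. So $\gamma^*<\max\alpha$. If the speed were locked, Lemma \ref{lemreg}, applied to the reaction $(1-\eta)f$, would show that the front $U^-$ of Subsection \ref{sec42} is Lipschitz in $x$. Then so is $u=\cT U^-$, and $d_h\le\|u^h-u\|_\infty\le Ch$. This contradicts \eqref{gap}.

\medskip
{\it Part (b).} We first note that, for any $\gamma$,
\be\label{lower}
\eqref{plateau}\hbox{ has a solution}\quad\Longrightarrow\quad\gamma^*\ge\gamma.
\ee
Indeed, a solution satisfies $w=R_0F(w)$. Define $\cT$ with the speed $\gamma$. Then $\cT(\one_{\{x<0\}}w)\ge\one_{\{x<0\}}w$, so $\cT(\one_{\{x<0\}}w)$ is a non-zero subsolution, and Lemma \ref{lemcomp}(b) applies. Together with Subsection \ref{sec43}, this proves the first two claims of (b).

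Problem \eqref{plateau} has a solution as soon as the energy
\[
\mathcal E(\phi)=\int_\T\Big(\frac12|\nabla\phi|^2-\int_0^{\phi(y)}f(s)\,ds\Big)dy
\]
is negative for some $\phi\in H_\gamma$. To see this, minimize $\mathcal E$ over $H_\gamma$, and note that truncation to $[0,1]$ does not increase it.

Let $\gamma=\max\alpha$ and $m>\lambda(\gamma)$. By truncation and scaling, there is $\phi\in H_\gamma$ with $0\le\phi\le1/2$ and $\int|\nabla\phi|^2<m\int\phi^2$. Take a smooth $f$ satisfying \eqref{f}, with $\max f'=m$ and $f(u)\ge m(u-2\theta)$ on $[0,1/2]$. Then $\mathcal E(\phi)<0$ if $\theta$ is small.

If $N\ge3$, points of $\T$ have zero capacity. So for any $f$ there is $\phi$ with $\mathcal E(\phi)<0$ that vanishes on a small ball. It suffices to take $\alpha$ equal to its maximum outside that ball.

\medskip
{\it Part (c).} Take disjoint closed balls $D,D'\subset\T$. Choose $M_0$ so large that the energy for the reaction $M_0f$ is negative at some $\phi\in H^1_0(D)$. Put $k=3M_0\max f'$.

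Choose a smooth $\varphi\ge\theta$ such that the support $\Sigma$ of $\varphi-\theta$ lies in the interior of $D'$, and such that $\varphi>1$ and $\Delta\varphi+k\varphi<0$ at some point $y_0$. There is a smooth $\beta$ supported in $D'$ with
\[
\beta\varphi\ge\Delta\varphi+k\varphi\ \hbox{ on }\Sigma,\qquad\beta\ge0\ \hbox{ on }\{\varphi\le1\},\qquad\beta(y_0)<0.
\]
Indeed, take a large multiple of a cut-off function and lower it near $y_0$. Let $\alpha=-\beta$ and $\gamma=0$, so that $\max\alpha>0$. By \eqref{lower}, $\gamma^*(q,M_0f)\ge0$.

For $x>0$, the function $\psi=e^{-x}\varphi(y)$ satisfies $L\psi+3M_0f(\psi)\le0$. On $\Sigma$ this follows from $3M_0f(\psi)\le k\psi$, and off $\Sigma$ from $\psi\le\theta$ and $\beta\ge0$. Let $v=\min(1,\psi)$ for $x>0$, and $v=1$ for $x<0$. The jump at $x=0$ contributes the measure $\beta\,(\min(1,\varphi)-1)\,\delta_{\{x=0\}}\le0$ to $Lv$. So $v$ is a supersolution for $3M_0f$, and $\gamma^*(q,3M_0f)\le0$ by Lemma \ref{lemcomp}. The speed for $2M_0f$ is therefore locked at $0<\max\alpha$.

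\medskip
{\it Part (d).} Let $\alpha$ attain its maximum exactly on two disjoint closed balls $D_1$ and $D_2$. After multiplying $f$ by a large $M$, problem \eqref{plateau} with $\gamma=\max\alpha$ has solutions $w_i\in H^1_0(D_i)$ for $i=1,2$. Repeat Step 2 of Subsection \ref{sec43} with $w=w_2$ and $E=(0,t)$, where $0<t<h$. Make two changes: replace $u_E$ by $\max(u_E,\one_{\{x<h\}}w_1)$, and set $v_E=1$ on $(0,h)\times D_1$. Since $R_0\one_{D_1}=0$ outside $D_1$, all the inequalities remain valid.

The new $u_E$ is monotone, so the fronts $U_{(0,t)}$ are monotone. They are distinct, as before. For each of them, $h$ is the least $a$ such that it vanishes for $x>a$. Hence no two are shifts of each other.\hfill$\Box$

\medskip
We can now justify Remark \ref{remgrad}. Let $N=3$, let a smooth $\alpha$ attain its maximum exactly on a closed L-shaped polygon $D$, and let $f$ be so large that $\gamma^*=\max\alpha$. For any monotone front, the trace $w=U(0^-,\cdot)$ of Subsection \ref{sec43} is a non-zero superharmonic function in $H^1_0(D)$. In polar coordinates near the re-entrant corner, it is bounded below by $c\,r^{2/3}\sin(2\vartheta/3)$. So $w$ is not Lipschitz, and $\nabla_yU\notin L^\infty(\Omega)$.

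\section{Proof of Theorem \ref{th3}}\label{sec6}

Let $\gamma=\gamma^*$. By Theorem \ref{th2}(a), $\beta$ changes sign and the front $U$ is unique. By Lemma \ref{lemreg}, $V=-U_x$ is bounded. It satisfies
\[
V=R(F'(U)V),\qquad\hbox{that is,}\quad\cL V=0\quad\hbox{with }\cL=L+f'(U).
\]

\subsection{Regularity}

Apply Lemma \ref{lemreg} to $z=V^h-V$. Here
\[
G=(F'(U)V)^h-F'(U)V=F'(U^h)z+(F'(U^h)-F'(U))V,
\]
so we may take $\eta=C|h|^\delta$, and $\|\zeta*G\|_\infty\le C|h|$. Hence $V$ is $C^\delta$ in $x$, and so is $\Delta_yU=\beta V-f(U)$.

Let $V_r$ be a mollification of $V$ in $x$ at scale $r$. Then $|V-V_r|\le Cr^\delta$ and $|\Delta_yV_r|\le Cr^{\delta-1}$. On the torus $\|\nabla g\|_\infty\le C\|\Delta g\|_\infty$, so $|\nabla_yV_r|\le Cr^{\delta-1}$. Taking $r=|y-y'|$ shows that $V\in C^\delta(\Omega)$. Similarly $|\nabla_y(U^h-U)|\le C|h|^\delta$, and Schauder estimates bound $U(x,\cdot)$ in $C^{2,\delta}(\T)$. So $U\in C^{1,\delta}(\Omega)$ is a classical solution. The strict inequalities follow from Theorem \ref{th1}(i).

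\subsection{The bound $O(A^{-1})$}

Let $f\in C^{1,1}$. We claim that
\be\label{harn}
|U_{xx}|\le C_0V\qquad\hbox{in }\Omega.
\ee
The use of such an inequality to compare speeds comes from \cite[Section 4]{hz}. There it is derived, for $\theta=0$ and under \eqref{horm}, from the Harnack inequality of \cite{hz2}.

Fix $(x_0,y_0)$; the constants below do not depend on this point. Let $n_j$ be the integral of $V$ over $[x_0+j,x_0+j+1]\times\T$. Since $V\ge RV$, Lemma \ref{lemmin} and translation invariance give $n_0\le CV(x_0,y_0)$ and $n_{j\pm1}\le Cn_j$. So for a large fixed $a$, the function
\[
z=\psi V,\qquad\psi(x)=1/\cosh(a(x-x_0)),
\]
satisfies $\int_\Omega z\le CV(x_0,y_0)$. Moreover $z=R(pz)$, where $p=F'(U)-\beta\psi'/\psi$ is Lipschitz in $x$ and $|p|\le b+a|\beta|$.

The function $m(y)=\int_\R z\,dx$ satisfies $m\le C\Gamma m$, so $\|m\|_\infty\le CV(x_0,y_0)$ by \eqref{boot}. Lemma \ref{lemreg} now gives
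\[
\|z\|_\infty\le C\|\zeta*(pz)\|_\infty\le C\|m\|_\infty\le CV(x_0,y_0).
\]
Applied to $z^h-z$, it gives $\|z^h-z\|_\infty\le C|h|\,\|z\|_\infty$. Since $\psi(x_0)=1$ and $\psi'(x_0)=0$, this proves \eqref{harn}.

By \eqref{harn}, $U$ is a supersolution for $L_{\eps,\gamma^*+C_0\eps}$ and a subsolution for $L_{\eps,\gamma^*-C_0\eps}$. Lemma \ref{lemcomp} yields $|\gamma_A-\gamma^*|\le C_0A^{-2}$.

\subsection{The expansion (\ref{expansion})}

Let $f\in C^2$ and $f'(1)<0$. We have $U_{xx}=R(F'(U)U_{xx}+f''(U)V^2)$. Lemma \ref{lemreg}, applied to $U_{xx}^h-U_{xx}$, shows that $U_{xx}$ is uniformly continuous in $x$.

{\it Step 1: a barrier.} The principal eigenvalue of $\Delta_y-a\beta$ on $\T$ vanishes at $a=0$, with derivative $\bar\alpha-\gamma^*<0$. It is therefore negative for small $a>0$. Let $\varphi_a$ be a positive eigenfunction. Let $\Psi$ be a positive $C^2$ function equal to $e^{-ax}\varphi_a(y)$ for $x\ge1$ and to $e^{ax}$ for $x\le-1$. For small $a$, there are $\ell,c>0$ such that
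\be\label{lyap}
f'(U)\le0\quad\hbox{and}\quad\cL\Psi\le-c\Psi\qquad\hbox{outside }\Omega_\ell.
\ee
The function $V$ is integrable and uniformly continuous, so it tends to $0$ at infinity. Lemma \ref{lemmax}, applied to $V-C\Psi$, gives $V\le C\Psi$. Using this with $2a$ in place of $a$, and \eqref{harn}, we get $V+|U_{xx}|\le Ce^{-2a|x|}$.

{\it Step 2: the corrector.} We use the minorization and Lyapunov function argument familiar from Markov processes \cite{mt}. For $0<\mu<1$, the functions $\pm C_0V/\mu$ are a super- and a subsolution of $(\mu-\cL)W=U_{xx}$. Iterating the order-preserving map $W\mapsto R((F'(U)-\mu)W+U_{xx})$ gives a solution $W_\mu$ between them. Write
\[
W_\mu=\frac{\kappa_\mu}\mu V+Z_\mu,\qquad\int_{\Omega_\ell}Z_\mu=0.
\]
Then $|\kappa_\mu|\le C_0$ and $(\mu-\cL)Z_\mu=U_{xx}-\kappa_\mu V=O(\Psi)$.

Put $m=\esssup_{\Omega_\ell}Z_\mu/V\ge0$ and $Q=mV+C_1\Psi-Z_\mu$. By \eqref{lyap}, if $C_1$ is large, then $(\mu-\cL)Q$ is non-negative outside $\Omega_\ell$ and at least $-C$ inside. Here $C_1$ and $C$ do not depend on $\mu$. Since $Q\ge0$ on $\Omega_\ell$, Lemma \ref{lemmax} gives $Q\ge0$ in $\Omega$. Thus $(K-L)Q\ge Q-C$, and Lemma \ref{lemmin} gives
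\[
Q\ge c_\ell\int_{\Omega_\ell}Q-C\ge c_\ell\,m\int_{\Omega_\ell}V-C\qquad\hbox{on }\Omega_\ell.
\]
By the definition of $m$, the essential infimum of $Q$ on $\Omega_\ell$ is at most $C_1\sup\Psi$. So $m\le C$ and $Z_\mu\le C\Psi$. The same argument bounds $-Z_\mu$. A weak-$*$ limit along a sequence $\mu\to0$ gives $\kappa$ and $Z$ solving \eqref{corr}, with $|Z|\le C\Psi$.

{\it Step 3: comparison.} Fix $\eta>0$. By \eqref{lyap} and $V>0$, there are $s,c'>0$ with $s\cL\Psi-\eta V\le-2c'\Psi$ in $\Omega$. Let $Z_r$ be a mollification of $Z$ in $x$ at scale $r$. The functions $f'(U)$, $V$ and $U_{xx}$ are uniformly continuous in $x$, and the last two are $o(\Psi)$ at infinity. Hence, for small $r$,
\[
|\cL Z_r+U_{xx}+\kappa U_x|\le c'\Psi.
\]
The functions $W^\pm=Z_r\pm s\Psi$ and their first two $x$-derivatives are $O(\Psi)$. With $\gamma^\pm=\gamma^*+\eps(\kappa\pm\eta)$, we obtain
\[
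\pm\big[L_{\eps,\gamma^\pm}(U+\eps W^\pm)+f(U+\eps W^\pm)\big]\le-\eps c'\Psi+C\eps^2\Psi\le0
\]
for small $\eps$. Lemma \ref{lemcomp}(b) gives $\gamma^-\le\gamma_A\le\gamma^+$ for $\eps=A^{-2}$. As $\eta$ is arbitrary, \eqref{expansion} follows. After decreasing $a$, this step applies to any pair $(\kappa,Z)$ as in the theorem, so $\kappa$ is unique. The proof of Theorem \ref{th3} is complete.\hfill$\Box$

\end{document}
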